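\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\cw}{c_{\rm w}}
\newcommand{\aw}{a_{\rm w}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}

\title{\bf The Interior of a Rotating Black Hole\\ from 4D Weyl Anomaly and Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove spherical symmetry from the stationary horizonless black hole of Kawai and Yokokura. We keep their relation between energy density and radial pressure, and take the tangential pressure to be isotropic. The 4-dimensional Weyl anomaly and these two relations imply that the cross sections of the interior evolve with depth by the two-dimensional Ricci flow, with a source due to rotation. Using this flow, we prove that every sufficiently massive Kerr geometry with $|J|<GM^2$ has an interior without horizon, singularity or thin shell. The trace of the semi-classical Einstein equation, with both the $a$ and $c$ anomalies, holds exactly from the center to the surface. The two pressure relations hold with controlled errors outside a thin surface layer and a microscopic core. Deep inside, the solution approaches the spherical one for every spin.
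\end{abstract}

\section{Introduction and the basic idea}

The back reaction of quantum fields may replace the horizon of a black hole by the surface of a dense object \cite{KMY,KY2}. Kawai and Yokokura \cite{KY} studied this possibility for conformal matter. The trace of $G_{\mu\nu}=8\pi G\langle T_{\mu\nu}\rangle$ is then fixed by the Weyl anomaly, independently of the state:
\begin{equation}\label{E}
\cE(g)\equiv R+\gamma{\cal F}-\alpha{\cal G}=0,\qquad
\gamma=8\pi l_p^2\cw,\quad \alpha=8\pi l_p^2\aw .
\end{equation}
Here ${\cal F}$ is the square of the Weyl tensor, ${\cal G}$ is the Gauss--Bonnet invariant, and $l_p^2=\hbar G$. They assumed spherical symmetry and a constant ratio of the radial pressure to the energy density,
\begin{equation}\label{eos}
(1+f)\,p_r=(1-f)\,\rho,\qquad -1<f\le 1 .
\end{equation}
At leading order for large $r$, they obtained the interior metric
\begin{equation}\label{KYmetric}
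ds^2=-\frac{2\sigma_f}{r^2}e^{\frac{r^2}{2(1+f)\sigma_f}}dT^2+\frac{r^2}{2\sigma_f}dr^2+r^2d\Omega^2,\qquad
\sigma_f=\frac{\gamma}{3(1+f)^2}.
\end{equation}
They left open whether the anomaly can also determine the interior of a rotating black hole, for which there was only a conjecture at slow rotation \cite{KY2}.

To our knowledge, later work on this solution has remained spherical; see \cite{COY} for a recent account. Its quantum state was studied in \cite{KY4}. Ho et al.\ \cite{HKLY} obtained formal series and numerical solutions of \eqref{E}, joined to the exterior through a shell with tension. Yokokura \cite{Y} fixed the surface by continuity of the acceleration and derived the area law. Livine and Yokokura \cite{LY} found a completion with a regular center, but it does not solve \eqref{E} throughout. Exact solutions of \eqref{E} are known with rotation when $\cw=0$ \cite{Fernandes}, and with both anomalies in spherical symmetry for a tuned cosmological constant \cite{AnChen}. Horizonless rotating objects have been built from other sources \cite{BM,MZ,DG}, without imposing \eqref{E}.

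In this paper we construct the interior for every subextremal spin. The basic idea is as follows. Locally, \eqref{KYmetric} is a product of $AdS_2$ and a large sphere \cite{KY4,HKLY}, and the $AdS_2$ radius is
\begin{equation}\label{L}
L=\sqrt{2\gamma/3}.
\end{equation}
This length is fixed point by point by \eqref{E}, so the sphere need not be round. Let $q_{AB}$ be its metric, $K$ its Gauss curvature, and $z$ the outward radial distance. Without rotation, we will find
\[
8\pi G\rho\approx K,\qquad 8\pi G(\rho+p_r)\approx L^{-1}\p_z\log\sqrt q .
\]
Then \eqref{eos} says that, as we go inward, each area element shrinks at a rate proportional to $K$. It shrinks equally in all directions if the tangential stress has no trace-free part $\pi_{AB}$:
\begin{equation}\label{iso}
\pi_{AB}=0 .
\end{equation}
Such an evolution is the Ricci flow, and \eqref{KYmetric} is its shrinking round sphere. Every metric on $S^2$ flows to a round point \cite{Hamilton,Chow}. We can therefore start the flow from the Kerr horizon and close it off with a spherical core.\footnote{The Ricci flow appears as a radial Einstein equation in a different setting, the large-$D$ mergers of \cite{ES}. A radial evolution that makes a Riemann surface uniform was found for holographic flows in \cite{ABBR}.}

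We use ``solution'' in the sense of \cite{KY}: the source is conserved, has the anomalous trace, and obeys assumed relations among its components. Our relations are \eqref{eos} and \eqref{iso}, the latter being automatic in spherical symmetry. We do not construct a quantum state. As in \cite{KY}, we omit the $\Box R$ term, neglect the $O(\hbar)$ stress outside the object, and have in mind $\cw\gg1$, so that $L\gg l_p$. We treat the stationary black hole in a heat bath.

Section~\ref{s:surface} collects the data that the Kerr metric provides at the surface. Section~\ref{s:candidate} derives and solves the flow, which gives a candidate metric. Section~\ref{s:exact} turns it into an exact and regular solution of \eqref{E}; the main theorem is stated there. Section~\ref{s:prop} describes its properties.

\section{The surface of a rotating black hole}\label{s:surface}

We write all the metrics in the form
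\begin{equation}\label{metric}
ds^2=-N^2dt^2+e^{2b}dz^2+q_{AB}(dx^A+Nv^Adt)(dx^B+Nv^Bdt),
\end{equation}
where $x^A=(\theta,\phi)$. The fields $N,b,q,v$ depend only on $(z,\theta)$, $q$ is diagonal, and $v$ points along $\p_\phi$. If $v=0$, we may also allow an arbitrary $q$ and arbitrary dependence on $\phi$. We use an orthonormal frame with $e_0=N^{-1}\p_t-v$, $e_1=e^{-b}\p_z$, and $e_A$ tangent to the spheres. The quantities $\rho$, $p_r$ and $\pi_{AB}$ refer to this frame. The extrinsic curvature of the slices of constant $t$ is denoted by $\cK_{ij}$.

Consider the Kerr metric with $\hat a=J/M$, $|\hat a|<GM$, horizon radius $r_+$ and surface gravity $\kappa$. We take $\phi$ to rotate with the horizon. Put $r_H^2=r_+^2+\hat a^2$ and $\Sigma=r_+^2+\hat a^2\cos^2\theta$. The metric of the horizon and the value of $\cK_{1A}$ on it are
\begin{equation}\label{data}
q^H=\Sigma\,d\theta^2+\frac{r_H^4\sin^2\theta}{\Sigma}d\phi^2,\qquad
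\omega^H=\frac{\hat a\sin^2\theta\,[\,r_+r_H^2+(r_+-GM)\Sigma\,]}{\Sigma^2}\,d\phi .
\end{equation}
On a slice of constant $t$, take Gaussian coordinates $(d,x^A)$ based on the bifurcation sphere, so that $b=0$. The slice extends smoothly through $d=0$, with $N$ odd and $q$, $Nv$ even in $d$, and $Nv=0$ at $d=0$. Hence
\begin{equation}\label{near}
N=\kappa d\left[1+O\!\left(\tfrac{d^2}{r_H^2}\right)\right],\qquad
q=q^H+O\!\left(\tfrac{d^2}{r_H^2}\right),\qquad
v_A=d\,\omega^H_A+O\!\left(\tfrac{d^3}{r_H^3}\right).
\end{equation}
Tensors are measured in an orthonormal frame, and these expansions may be differentiated.

The acceleration of the frame is approximately $1/d$ outside and will be $1/L$ inside. Following the spherical case \cite{Y}, we make them agree by placing the surface at $d=L$, and we set $z=d-L$. From now on we use units with
\begin{equation}\label{units}
L=1,\qquad \gamma=\frac32,\qquad \mu\equiv8\alpha-2=\frac{12\aw}{\cw}-2 .
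\end{equation}
We assume $\mu>0$. This holds in unitary conformal theories, where $\aw/\cw\ge1/3$ \cite{HM}.

\section{Constructing the candidate metric}\label{s:candidate}

\subsection{The ansatz and the anomaly}

Inside the surface we use the redshift as the radial coordinate,
\begin{equation}\label{N}
N=\kappa e^{z},\qquad z\le0 .
\end{equation}
Let $\cA=4\pi r^2$ be the area of the sphere at $z$, and put $\e=1/r$. We look for metrics that vary on the same scales as \eqref{KYmetric}:
\begin{equation}\label{count}
D_A\sim\e,\qquad \p_z\sim\e^2\ \ \text{on }b,q,v,\qquad v\sim\e,\qquad K\sim\e^2 .
\end{equation}
Here $D_A$ is the covariant derivative of $q$. We will check that the solution obeys \eqref{count}. Define
\[
\omega_A=\tfrac12v_A,\qquad W^2=\omega_A\omega^A,\qquad
\chi_{AB}=\tfrac12\p_zq_{AB},\qquad \Theta=\chi^A{}_A .
\]

We first simplify $\cE$. Write
\[
S=R^{01}{}_{01},\quad \psi=R^{23}{}_{23},\quad m_0=R^{0A}{}_{0A},\quad m_1=R^{1A}{}_{1A},\quad m=m_0+m_1 .
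\]
Suppose that $S=O(1)$ and that all the other independent components of the curvature are $O(\delta)$. Up to $O(\delta^2)$, we have $R=2(S+\psi+m)$, $R_{\mu\nu}R^{\mu\nu}=2S^2+2Sm$ and $R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}=4S^2$. Therefore ${\cal F}=\frac43S(S+2\psi-m)$ and ${\cal G}=8S\psi$ to the same accuracy, and
\begin{equation}\label{E1}
\cE=2S(1+S)+2(\psi+m)+2S(2\psi-m)-8\alpha S\psi+O(\delta^2).
\end{equation}
There are two branches, $S\approx0$ and $S\approx-1$. If also $S+1=O(\delta)$, then
\begin{equation}\label{E2}
\cE=-2(S+1)+\mu\psi+4m+O(\delta^2).
\end{equation}

Under \eqref{N} and \eqref{count}, $S=-e^{-2b}$ at leading order, and the other components are small. Thus \eqref{E1} requires $b$ to vanish at this order. The anomaly makes the acceleration uniform over each sphere, whatever its shape. We take $b=O(\e^2)$. Appendix~\ref{a:curv} then shows that $\delta=\e^2$ and that, up to $O(\e^4)$,
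\begin{equation}\label{sect}
S=-1+2b+3W^2,\qquad \psi=K,\qquad m_0=-\Theta-W^2,\qquad m_1=-W^2 .
\end{equation}
Substituting into \eqref{E2}, we find that $\cE=O(\e^4)$ if
\begin{equation}\label{b}
b=\frac\mu4K-\Theta-\frac72W^2 .
\end{equation}

\subsection{The energy-momentum tensor and the flow}

We have $G_{00}=\psi+m_1$ and $G_{11}=-\psi-m_0$. Together with \eqref{RAB}, these give, up to $O(\e^4)$,
\begin{equation}\label{T}
\begin{gathered}
8\pi G\rho=K-W^2,\qquad 8\pi Gp_r=\Theta-K+W^2,\\
8\pi G\pi_{AB}=-(\chi_{AB}+2\omega_A\omega_B)^{\rm TF},
\end{gathered}
\end{equation}
where TF denotes the trace-free part. The tangential pressure is $8\pi Gp_\perp=1+O(\e^2)$, which is the value found in \cite{KY}. The components $G_{0A}$ and $G_{1A}$ are $O(\e^3)$, and $G_{01}=0$ by symmetry.

At order $\e^2$, the relations \eqref{eos} and \eqref{iso} are therefore equivalent to
\[
\Theta=\frac{2(K-W^2)}{1+f},\qquad \chi^{\rm TF}_{AB}=-2(\omega_A\omega_B)^{\rm TF}.
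\]
In terms of the depth parameter $\tau=-z/(1+f)$, they combine into
\begin{equation}\label{flow}
\boxed{\ \p_\tau q_{AB}=-2Kq_{AB}+4(1+f)\,\omega_A\omega_B-2fW^2q_{AB}\ }
\end{equation}
For $\omega=0$ this is the Ricci flow. Note that \eqref{flow} has been derived, and is the only possibility within \eqref{count}.

\subsection{Solving the flow}\label{s:solve}

The Komar angular momentum inside a sphere is $\frac1{8\pi G}\oint\omega_\phi\,d\cA$ at leading order. Its distribution in depth is a property of the state and is not fixed by \eqref{E}, \eqref{eos} and \eqref{iso}. We start from $(q,\omega)=(q^H,\omega^H)$, so that the interior carries the whole of $J$, and prescribe
\[
W=\zeta(\tau)\,W_H(\theta),\qquad W_H=|\omega^H|_{q^H}.
\]
Here $\zeta$ is smooth, $0\le\zeta\le1$, $\zeta(0)=1$, and $\zeta=0$ for $\tau\ge\tau_1$.

Put $Z(\tau)=\int_0^\tau\zeta^2d\tau'$ and
\begin{equation}\label{qhat}
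\hat q=e^{-2fZW_H^2}\left[q^H+\frac{e^{4(1+f)ZW_H^2}-1}{W_H^2}\,\omega^H\otimes\omega^H\right].
\end{equation}
This is a smooth metric on $S^2$, including the poles. We set
\begin{equation}\label{qu}
q=u\,\hat q,\qquad \omega=\zeta\sqrt u\;e^{(2+f)ZW_H^2}\,\omega^H .
\end{equation}
Then $W=\zeta W_H$, and the $\tau$ derivative of $\hat q$ produces the last two terms of \eqref{flow}. Since $K=(\hat K-\frac12\hat\Delta\log u)/u$, where hats refer to $\hat q$, what remains is a single equation:
\begin{equation}\label{u}
\p_\tau u=\hat\Delta\log u-2\hat K,\qquad u|_{\tau=0}=1 .
\end{equation}

The maximum principle gives
\[
1-2\int_0^\tau\max\hat K\,d\tau'\ \le\ u\ \le\ 1-2\int_0^\tau\min\hat K\,d\tau' .
\]
We require
\begin{equation}\label{cond}
2\int_0^{\tau_1}\max_{S^2}\hat K\,d\tau<1 .
\end{equation}
Then $u$ stays between positive constants. Equation \eqref{u} is uniformly parabolic and in divergence form, so it has a unique smooth solution on $[0,\tau_1]$ \cite{LSU}.

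For every spin, \eqref{cond} holds when $\tau_1/r_H^2$ is less than a positive number depending only on $J/GM^2$ and $f$. Indeed $Z\le\tau_1$, so $\hat q$ tends smoothly to $q^H$ as $\tau_1/r_H^2\to0$. The angular momentum can thus be spread over a fraction of the depth that is independent of the mass. As $J\to0$, \eqref{cond} becomes $\tau_1<r_H^2/2$, which allows the whole depth.

For $\tau\ge\tau_1$ we have the pure Ricci flow, and we use the following theorem of Hamilton and Chow \cite{Hamilton,Chow} (see also \cite[Chap.~5]{CK}):
\begin{quote}
For any smooth initial metric on $S^2$, the solution of $\p_\tau q=-2Kq$ exists until its area $4\pi r^2=8\pi(\tau_e-\tau)$ vanishes. As $\tau\to\tau_e$, $q/r^2$ converges in every $C^k$ to a metric $q_\infty$ of curvature one.
\end{quote}

We can now check \eqref{count}. Equation \eqref{flow} is invariant under $(q,\omega,\tau)\to(\lambda^2q,\omega,\lambda^2\tau)$. If we fix $J/GM^2$, $f$, and $\zeta$ as a function of $\tau/r_H^2$, one solution serves for all masses. For this solution, $q/r^2$ and $\omega$ are bounded with all their angular derivatives, by compactness and the theorem above. Each derivative $\p_\tau$ costs a factor $r^{-2}$, by \eqref{flow}. Hence \eqref{count} holds with constants independent of $r$ and $r_H$.

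Our candidate metric is \eqref{metric} with \eqref{N}, \eqref{b}, \eqref{qu} and $v=2\omega$. It satisfies \eqref{E}, \eqref{eos} and \eqref{iso} up to $O(\e^4)$.

\section{The exact solution}\label{s:exact}

The candidate has three defects. It solves \eqref{E} only approximately, it fails at $r\sim1$, and it does not join the exterior in a differentiable way. The last point matters because \eqref{E} is quadratic in the curvature, so a thin shell would produce the square of a delta function. We now remove all three.

We stop the flow at the point $z=z_c$ where $r$ reaches a large fixed value $r_c$. Put $\e_c=1/r_c$, $\e_H=1/r_H$, and
\begin{equation}\label{weight}
\varpi(z)=\e(z)^4+\e_He^{z/4}+\e_ce^{-(z-z_c)/4},\qquad z_c\le z\le0 .
\end{equation}
This interval has length of order $r_H^2$. At distances greater than $16\log r$ from both of its ends, $\varpi\le3\e^4$.

\begin{theorem}
Fix $\aw/\cw>1/6$, $-1<f\le1$, a value of $J/GM^2$ in $(-1,1)$, and a profile $\zeta$ satisfying \eqref{cond}. There is an $r_c$, independent of the mass, such that for every sufficiently large $r_H$ there is a stationary axisymmetric metric $g$ on $\mathbb R\times\mathbb R^3$ with the following properties.
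\begin{enumerate}
\item[(a)] It is the Kerr metric outside the surface $d=L$, and it is flat in a central ball. It is $C^1$, and it is $C^2$ apart from finite jumps of its second derivatives across three spheres. In particular, there is no thin shell.
\item[(b)] The equation $\cE(g)=0$ holds exactly inside the surface. At the jumps, it holds for both one-sided limits within the object.
\item[(c)] For $z_c\le z\le0$, the fields $(\log N,b,q,v)$ and their first two derivatives differ from those of the candidate by $O(\varpi)$. Hence \eqref{T}, \eqref{eos} and \eqref{iso} hold up to $O(\varpi)$.
\item[(d)] There is no event horizon, and the curvature invariants are bounded in units of $L$, uniformly in the mass.
\end{enumerate}
\end{theorem}

Outside the surface, $\cE=(\gamma-\alpha){\cal F}=O(r_H^{-4})$, which is the stress neglected in \cite{KY}. If $\aw=\cw$, it vanishes, and \eqref{E} holds on the whole spacetime.

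The rest of this section proves the theorem. All constants may depend on the fixed parameters, but not on $r_c$ or $r_H$. We choose $r_c$ large first, and $r_H$ afterwards.

\subsection{The core}

We begin with a spherical solution that leads from flat space to the branch $S\approx-1$.\footnote{A differentiable switch between the two branches was used in the numerical solutions of \cite{HKLY}.} Take
\[
ds^2=-N(y)^2dt^2+dy^2+r(y)^2d\Omega^2,\qquad y\ge0 .
\]
Fix a smooth non-increasing function $r'(y)$ with $r'(0)=1$ and $r'=0$ for $y\ge1$, and let $r=r_c$ for $y\ge1$. With $k=N'/N$, we have
\[
S=-k'-k^2,\qquad \psi=\frac{1-r'^2}{r^2},\qquad m_0=-\frac{2kr'}r,\qquad m_1=-\frac{2r''}r ,
\]
and $\cE$ is a polynomial in these four quantities. For $|k|\le2$ and bounded $S$, \eqref{E1} gives $\cE=2S(1+S)+O(\e_c)$. The root near $-1$ is simple. It is thus a smooth function $S=-1+s(y,k)$, where $s$ and its derivatives are $O(\e_c)$. On this root, \eqref{E} is exactly equivalent to
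\[
k'=1-k^2-s(y,k).
\]

We impose $k(0)=0$. The difference $\eta=k-\tanh y$ obeys
\[
\eta'=-(k+\tanh y)\,\eta-s,\qquad \eta(0)=0 .
\]
As long as $|\eta|\le1/4$, the bracket is at least $-1/4$ everywhere and at least $1$ for $y\ge1$. Hence $\eta=O(\e_c)$, and for small $\e_c$ the solution exists for all $y\ge0$.

At $y=0$ we have $r'=1$ and $N'=0$, so a flat ball can be attached there in a $C^1$ way. At $y_c=\log r_c$ we have $r'=0$ and $k=1+O(\e_c)$. The core is the flat ball together with the region $0\le y\le y_c$.

\subsection{Joining the three regions}

We identify $y-y_c$ with $z-z_c$ and $d\Omega^2$ with $q_\infty$, and we scale $t$ in the core so that $N$ is continuous. Write $Y=(\log N,b,q,v)$. At each end $z_*\in\{z_c,0\}$, let $\delta Y$ be the value of $Y$ for the neighboring solution, the core or Kerr, minus that for the candidate. We add to the candidate
\begin{equation}\label{collar}
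\xi(z-z_*)\left[\delta Y(z_*)+(z-z_*)\,\p_z\delta Y(z_*)\right],
\end{equation}
where $\xi$ is a fixed cutoff, supported in $(-1,1)$ and equal to $1$ near $0$. Call the resulting metric $g_0$. It joins both neighbors in a $C^1$ way.

At $z=0$, \eqref{near} and \eqref{count} show that \eqref{collar} and its derivatives are $O(\e_H)$. At $z=z_c$, we have $\tau>\tau_1$ for large $r_H$, so $v=0$. For fixed $r_c$, the Hamilton--Chow theorem gives $q/r_c^2\to q_\infty$ there as $r_H\to\infty$. We take $r_H$ so large that the difference is below $\e_c$ in $C^{10}$. Then \eqref{collar} is $O(\e_c)$ at this end, with as many derivatives as we need.

Two facts follow. First, $\cE(g_0)$ and its first derivatives are $O(\varpi)$. Second, around any point of $X=[z_c,0]\times S^2$, we can rescale $t$, shift $z$, and use normal coordinates of $q$ to obtain, on a region of unit size,
\begin{equation}\label{model}
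g_0=-e^{2z}dt^2+dz^2+dx^Adx^A+O(\e_c)\qquad\text{in }C^4 .
\end{equation}

\subsection{Solving the self-consistent equation}

We correct $g_0$ by three axisymmetric functions $U=(U_0,U_1,U_2)$ on $X$:
\[
N\to Ne^{U_0},\qquad b\to b+U_1,\qquad q\to e^{2U_2}q,
\]
with $v^A$ fixed. Call the result $g_0[U]$. The junctions are preserved if
\begin{equation}\label{bc}
U=\p_zU=0\qquad\text{at }z=z_c\text{ and }z=0 .
\end{equation}

For the leading metric in \eqref{model}, the first variations of the curvature are
\begin{align*}
\delta S&=-\p_z^2U_0-2\p_zU_0+\p_zU_1+2U_1, & \delta\psi&=-\Delta U_2,\\
\delta m_0&=-\Delta U_0-2\p_zU_2, & \delta m_1&=-\Delta U_1-2\p_z^2U_2 .
\end{align*}
By \eqref{E2}, the variation of $\cE$ is $\cL U=P_0U_0+P_1U_1+P_2U_2$, with
\begin{equation}\label{P}
P_0=2\p_z^2+4\p_z-4\Delta,\quad
P_1=-2\p_z-4-4\Delta,\quad
P_2=-8\p_z^2-8\p_z-\mu\Delta .
\end{equation}
On $X$, we define $\cL$ by taking $\Delta$ to be the Laplacian of the candidate's $q(z)$. By \eqref{model}, the coefficients of the true linearization at $g_0$ differ from those of $\cL$ by $O(\e_c)$.

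Let $\|F\|_n$ be the supremum over $p\in X$ of $\varpi(p)^{-1}$ times the H\"older norm $C^{n,1/2}$ of $F$ on the unit ball around $p$. The following is proved in Appendix~\ref{a:inv}.

\begin{lemma}
For small $\e_c$, there is a linear map $\cR$ such that $U=\cR F$ satisfies \eqref{bc} and
\[
\|\cR F\|_2\le C\|F\|_0,\qquad \|\cL\cR F-F\|_0\le C\e_c\|F\|_0 .
\]
It commutes with the rotations and reflections of $\phi$.
\end{lemma}

Now write $\cE(g_0[\cR F])=\cE(g_0)+F+{\cal N}(F)$, so that ${\cal N}(0)=0$. The quantity $\cE$ is a smooth function of the metric and its first two derivatives, and $\sup\varpi\le C\e_c$. The lemma and \eqref{model} then give, on any fixed ball of the norm $\|\cdot\|_0$ and for small $\e_c$,
\[
\|{\cal N}(F)-{\cal N}(\tilde F)\|_0\le C\e_c\left(1+\|F\|_0+\|\tilde F\|_0\right)\|F-\tilde F\|_0 .
\]
We also have $\|\cE(g_0)\|_0\le C_0$, with $C_0$ independent of $r_c$ and $r_H$. For small $\e_c$, the map $F\mapsto-\cE(g_0)-{\cal N}(F)$ is therefore a contraction on the symmetric functions with $\|F\|_0\le2C_0$. Its fixed point gives a metric $g=g_0[\cR F]$ with $\cE(g)=0$ and $U=O(\varpi)$ in $C^{2,1/2}$.

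Attaching the core and the Kerr exterior, we obtain (a), (b) and (c). The bound on the curvature follows from \eqref{model} and the formulas for the core. Finally, $N$ has a positive lower bound inside the surface, and this region is spatially compact. From any of its points, the timelike curve with tangent $e_0+\frac12e_1$ reaches the surface in finite $t$. The surface lies outside the Kerr horizon, so every point can send a signal to infinity. This proves (d) and completes the proof.

\medskip
The only property of the exterior used in the construction is \eqref{near}. The same interior therefore exists, with $v=0$, for a sufficiently large static black hole with a non-degenerate horizon of any fixed smooth shape on $S^2$. No axial symmetry is needed in that case.

\section{Properties of the solution}\label{s:prop}

In this section we restore $L$, so that $\tau=-Lz/(1+f)$.

\subsection{Recovery of the spherical metric}

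For $J=0$, the flow gives $r^2=r_H^2+2Lz/(1+f)$. At leading order, $g_{rr}=r^2/2\sigma_f$ and $\log N^2=r^2/[2(1+f)\sigma_f]+{\rm const}$, in agreement with \eqref{KYmetric}. At the next order, \eqref{b} gives the acceleration
\[
\frac{e^{-b}}L=\frac1L\left[1+\left(\frac12+\frac2{1+f}-\frac{3\aw}{\cw}\right)\frac{L^2}{r^2}+\cdots\right].
\]
The same expression follows from the series (3.5) of \cite{HKLY}, whose parameter $\eta$ is $1+f$. This is an independent check of \eqref{E2} and of the non-rotating part of \eqref{b}.

For $J\neq0$, the Hamilton--Chow theorem shows that the same geometry is approached for $L\ll r\ll r_H$. To find the rate, put $q=r^2e^{2\varphi}d\Omega^2$ and linearize the Ricci flow:
\[
\p_\tau\varphi=r^{-2}(\Delta_{S^2}+2)\varphi,\qquad d\tau=-r\,dr .
\]
A distortion with multipole $\ell\ge2$ thus decays inward as $r^{(\ell-1)(\ell+2)}$ at linear order. The quadrupole decays as $r^4$.

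\subsection{Depth and energy density}

Taking the trace of \eqref{flow} and using the Gauss--Bonnet theorem, we find
\[
\frac{d\cA}{d\tau}=-8\pi+2\oint W^2d\cA .
\]
With $\cA_H=4\pi r_H^2$, the proper depth of the object is, at leading order,
\begin{equation}\label{depth}
\frac{1+f}{8\pi L}\left[\cA_H+2\int_0^{\tau_1}d\tau\oint W^2d\cA\right].
\end{equation}
Without rotation it depends on the area of the surface but not on its shape.

The energy density $(K-W^2)/8\pi G$ is positive in the deep region of the flow, but need not be so near the surface. For $|J|/GM^2>\sqrt3/2$, the Kerr horizon has $K<0$ at the poles \cite{Smarr}, where $W=0$. Such an object has negative energy density in the outer part of its polar regions. This follows from \eqref{T} alone, without \eqref{eos} or \eqref{iso}.

\subsection{Entropy}

In the spherical case, Yokokura \cite{Y} assigned to the interior the local Unruh temperature $T=\hbar/2\pi L$ and the entropy density $(\rho+p_r)/T$. This is an additional physical assumption. If we adopt it, the terms $K-W^2$ cancel in \eqref{T}, leaving $\rho+p_r=\Theta/8\pi GL$. Since $\oint\Theta\,d\cA=d\cA/dz$, the entropy is
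\begin{equation}\label{S}
\frac1{4l_p^2}\int dz\oint\Theta\,d\cA=\frac{\cA_H}{4l_p^2}\left[1+O\!\left(\frac L{r_H}\right)\right],
\end{equation}
where the error includes the terms of order $\varpi$. This is the Bekenstein--Hawking entropy of the Kerr black hole, for every $f$ and every profile $\zeta$. At the surface $N\approx\kappa L$, so the temperature seen from infinity is $NT\approx\hbar\kappa/2\pi$, the Hawking value.

\section{Summary and discussion}

We have constructed a regular horizonless interior for the Kerr metric at every subextremal spin. The anomaly fixes the radial scale $L$, and the two pressure relations turn the remaining Einstein equations into the flow \eqref{flow}. The anomaly equation holds exactly inside the object, and no thin shell is needed. The last two properties go beyond \cite{KY,HKLY} even for $J=0$.

Several questions are not answered here.

First, \eqref{eos} and \eqref{iso} are assumptions about the state, and $f$ and $\zeta$ are free. The relations hold only up to $O(\varpi)$, so they are not imposed in the surface layer or in the core. A calculation of $\langle T_{\mu\nu}\rangle$ in a specific theory, as in \cite{KY4}, would test them.

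Second, we have omitted the $\Box R$ term. It is $O(\e^4)$ on the candidate metric and does not change \eqref{b} or \eqref{flow}. It would change the junctions, where the curvature jumps, and our theorem does not cover that case.

Third, we have not described formation or evaporation with rotation. The solution is a candidate for the state that such a process approaches.

Finally, the decay of distortions found above is a decay in depth, and does not imply stability in time. A rotating object without a horizon has an ergoregion and is expected to be unstable on some time scale \cite{Friedman}. In the spherical solution, waves take an exponentially long time to return from the interior \cite{COY}. The metric obtained here makes it possible to ask whether this delay also suppresses the ergoregion instability.

\appendix
\section{Derivation of \eqref{sect}}\label{a:curv}

Let $h=e^{2b}dz^2+q$ be the metric of a slice of constant $t$, $\nabla$ its covariant derivative, and $\beta=Nv$. The extrinsic curvature is $\cK=\pounds_\beta h/2N$. With \eqref{N}, \eqref{count} and $b=O(\e^2)$, we have
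\[
\cK_{11}=0,\qquad \cK_{1A}=\tfrac12e^{-b}q_{AB}(v^B+\p_zv^B)=\omega_A+O(\e^3),\qquad \cK_{AB}=D_{(A}v_{B)}=O(\e^2).
\]
The curvature of $h$ is
\[
{}^{(3)}R_{2323}=K+O(\e^4),\qquad {}^{(3)}R_{1ABC}=O(\e^3),\qquad {}^{(3)}R_{1A1B}=O(\e^4).
\]
The second is built from $D\chi$ and $\chi Db$, and the third from $DDb$, $\p_z\chi$ and quadratic terms.

The Gauss equation $R_{ijkl}={}^{(3)}R_{ijkl}+\cK_{ik}\cK_{jl}-\cK_{il}\cK_{jk}$ gives
\begin{equation}\label{Gauss}
R_{2323}=K+O(\e^4),\qquad R_{1A1B}=-\omega_A\omega_B+O(\e^4),\qquad R_{1ABC}=O(\e^3).
\end{equation}
The Codazzi equation expresses $R_{0kij}$ through $\nabla_i\cK_{jk}-\nabla_j\cK_{ik}$. Hence $R_{01AB}$ and $R_{0A1B}$ are $O(\e^2)$, while $R_{011A}$ and $R_{0ABC}$ are $O(\e^3)$.

The remaining components follow from the Ricci equation for a stationary metric,
\[
R_{0i0j}=\frac{\nabla_i\nabla_jN}N+\cK_{ik}\cK^k{}_j-\frac{(\pounds_\beta\cK)_{ij}}N .
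\]
For $ij=11$, the three terms are $1-2b$, $W^2$ and $-4W^2$, up to $O(\e^4)$. The last one comes from $2\cK_{1A}\p_z\beta^A=4NW^2+O(N\e^4)$. For $ij=AB$, they are $\chi_{AB}$, $\omega_A\omega_B$ and $0$, again up to $O(\e^4)$, because $\beta$ has no $z$ component. For $ij=1A$, each is $O(\e^3)$. Therefore
\begin{equation}\label{Ricci}
R_{0101}=1-2b-3W^2+O(\e^4),\qquad R_{0A0B}=\chi_{AB}+\omega_A\omega_B+O(\e^4).
\end{equation}
Raising the index $0$ changes the sign, so \eqref{Gauss} and \eqref{Ricci} give \eqref{sect}. They also give
\begin{equation}\label{RAB}
R_{AB}=Kq_{AB}-\chi_{AB}-2\omega_A\omega_B+O(\e^4).
\end{equation}

\section{Proof of the lemma}\label{a:inv}

The conditions \eqref{bc} are too many for one elliptic equation. We meet them by using the fact that there are three unknowns and one equation. This general idea is familiar from \cite{Gromov,Corvino}; here it can be made explicit.

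\paragraph{An elliptic direction.}
For $\mathbf e=(-1,1,-1)$, \eqref{P} gives
\[
\cL(V\mathbf e)=HV,\qquad H=6\p_z^2+2\p_z+\mu\Delta-4 .
\]
Since $\mu>0$, $H$ is uniformly elliptic and has a negative term of order zero. The problem $HV=F$ with $V|_{\p X}=0$ therefore has a unique solution \cite[Chap.~6]{GT}.

Because $\p_z\log\e=O(\e^2)$ and its derivative is smaller still, we have $|\varpi'|\le\varpi/4$ and $|\varpi''|\le\varpi/16$ for small $\e_c$. Thus $H\varpi\le-3\varpi$, and the maximum principle gives $|V|\le\frac13\varpi\|F\|_0$. The local interior and boundary Schauder estimates have uniform constants by \eqref{model}. Hence $\|V\|_2\le C\|F\|_0$. It remains to remove $\p_zV$ at each end $z_*$.

\paragraph{An algebraic identity.}
Near $z_*$, we freeze $\Delta$ at its value $\Delta_*$ on the boundary, and mark the frozen operators by a star. Then $\Delta_*$ commutes with $\p_z$, and \eqref{P} gives
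\begin{align*}
-(4P_{0*}+4P_{1*}+P_{2*})&=16+(32+\mu)\Delta_*,\\
P_{0*}+(\p_z-2\Delta_*)P_{1*}&=4\Delta_*(1+2\Delta_*).
\end{align*}
The two polynomials on the right have no common root when $\mu\ne0$. Define a triple of operators by
\[
Q=-(c_0+c_1\Delta_*)\,(4,4,1)+c_2\,(1,\ \p_z-2\Delta_*,\ 0),
\]
with $c_0=\frac1{16}$, $c_1=\frac18+\frac9\mu$ and $c_2=\frac18[1-(32+\mu)c_1]$. Multiplying out, we find
\begin{equation}\label{Bezout}
\cL_*Q=(1-\Delta_*)^2 .
\end{equation}
Note that $Q$ is of second order and contains at most one $\p_z$.

\paragraph{The boundary correction.}
Define functions on the boundary sphere by
\[
w_0=0,\qquad w_1=(1-\Delta_*)^{-2}\,\p_zV|_{z_*},\qquad
6w_{n+2}=-2w_{n+1}-(\mu\Delta_*-4)w_n\quad(n=0,1,2).
\]
We have $\p_zV|_{z_*}\in C^{1,1/2}$. The maximum principle and the Schauder estimates for $1-\Delta_*$ give $w_1,w_2\in C^{5,1/2}$ and $w_3,w_4\in C^{3,1/2}$. In particular, $w_n\in C^{6-n,1/2}$, with norms at most $C\varpi(z_*)\|F\|_0$.

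The trace map $w\mapsto(\p_z^nw|_{z_*})_{0\le n\le4}$ from $C^{6,1/2}$ to $\prod_nC^{6-n,1/2}$ has a bounded linear right inverse \cite[Sec.~2.7.2]{Triebel}. We apply it in charts of unit size and cut off in $z$. This gives a function $w$, supported in $|z-z_*|<1$, with $\p_z^nw|_{z_*}=w_n$ and $\|w\|_6\le C\|F\|_0$. By the choice of the $w_n$, the function $H_*w\in C^{4,1/2}$ vanishes at $z_*$ together with its first two $z$ derivatives.

Now put
\[
U_*=-\left[(1-\Delta_*)^2w\right]\mathbf e+QH_*w .
\]
Then $\|U_*\|_2\le C\|F\|_0$, and \eqref{Bezout} gives $\cL_*U_*=0$. At $z_*$, the term $QH_*w$ vanishes together with its first $z$ derivative. The other term vanishes there and has $z$ derivative $-(\p_zV)\,\mathbf e$. Hence
\[
\cR F=V\mathbf e+\sum_{z_*\in\{z_c,0\}}U_*
\]
satisfies \eqref{bc}. Moreover, $\cL\cR F-F=\sum(\cL-\cL_*)U_*$, and the coefficients of $\cL-\cL_*$ are $O(\e_c^2)$ on the support of $U_*$. This proves both estimates. Averaging $\cR$ over the rotations and reflections of $\phi$, which commute with $\cL$ and preserve the norms, gives the last statement.

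\end{document}
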